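\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{TA}{Theorem~\ref{main}}
\newtheorem*{TB}{Theorem~\ref{core}}
\newtheorem*{TC}{Theorem~\ref{gap}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\asdim}{asdim}

\newcommand{\textmain}{
Let $\Sigma$ be a compact connected surface with a handle, and let $m\ge 1$.
The following are equivalent.
\begin{enumerate}
\item Some connected finite cover of $F_{m}(\Sigma)$ is homotopy equivalent to a compact nonpositively curved space.
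\item Some finite index subgroup of $B_{m}(\Sigma)$ is a CAT(0) group.
\item Either $m=1$, or $m=2$ and $\Sigma$ is the closed torus.
\end{enumerate}
}
\newcommand{\textcore}{
Let $k\ge 0$.
If a finite index subgroup of $P_{2}(\Sigma_{1,1})\times \Z^{k}$ acts properly by semisimple isometries on a complete CAT(0) space $X$, then $\dim\partial_{T}X\ge k+2$.
}
\newcommand{\textgap}{
Let $\Sigma$ be a compact connected surface with a handle, and suppose that condition 3 of Theorem \ref{main} fails.
If a finite index subgroup of $B_{m}(\Sigma)$ acts properly by semisimple isometries on a complete CAT(0) space $X$, then $\dim X>d(\Sigma,m)$.
}

\title{Configuration spaces of surfaces with a handle are not virtually nonpositively curved}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The configuration spaces of a graph are modeled by compact cube complexes of nonpositive curvature, and much of the theory of graph braid groups rests on this fact.
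Wawrykow recently gave analogous cube complex models for the configuration spaces of surfaces of positive genus.
We determine when these spaces have a compact nonpositively curved model of any kind, allowing arbitrary metrics, arbitrary dimension, and passage to a finite cover.
They have one only in the two obvious cases: one point in any such surface, and two points in the closed torus.
In particular, no finite index subgroup of the braid group of the torus on three or more strands is a CAT(0) group.
\end{abstract}

\section{Introduction}

We show that nonpositive curvature, the basic geometric feature of graph configuration spaces, does not survive the passage from graphs to surfaces of positive genus.
Given a compact connected surface $\Sigma$, let $F_{m}(\Sigma)$ be the ordered configuration space of $m$ points in its interior.
We write $P_{m}(\Sigma)=\pi_{1}F_{m}(\Sigma)$ for the pure braid group, $B_{m}(\Sigma)$ for the full braid group, and $\Sigma_{g,b}$ for the oriented surface of genus $g$ with $b$ boundary components.
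We say that $\Sigma$ \emph{has a handle} if it contains a copy of $\Sigma_{1,1}$.
Thus, $\Sigma$ is orientable of genus at least $1$ or non-orientable of genus at least $3$, with any number of boundary components.

Abrams \cite{Abrams} proved that the configuration space of $m$ points in a sufficiently subdivided graph $K$ is homotopy equivalent to the subcomplex $DF_{m}(K)$ of $K^{m}$ formed by the products of cells with disjoint closures, and that this cube complex is nonpositively curved.
Wawrykow \cite{Wawrykow} extended the first of these statements to certain square tilings of $\Sigma_{g,0}$ and $\Sigma_{g,1}$ for $g\ge 1$, with the aim of bringing the methods of the graph setting to surfaces.
It is natural to ask whether the second statement extends as well, perhaps after changing the metric, changing the model, or passing to a finite cover.
Our main theorem answers this question for every surface with a handle and every number of points.
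Here, a \emph{nonpositively curved space} is a locally CAT(0) length space, and a \emph{CAT(0) group} is a group that acts properly and cocompactly by isometries on a proper CAT(0) space.

\begin{thm}\label{main}
\textmain
\end{thm}

Two features of this statement deserve emphasis.
First, it places no restriction on the dimension or the local structure of the model.
Second, it concerns the whole commensurability class of the braid group.
A metric on a finite cover need not respect any of the symmetries of configuration space, and most of our proof is devoted to overcoming this.

\emph{Some history:}
Nonpositively curved cube complexes for graph braid groups go back to Abrams \cite{Abrams}, Ghrist \cite{Ghrist}, and \'{S}wi\k{a}tkowski \cite{Swiatkowski}.
For the disk, the braid group was shown to be CAT(0) for $m\le 5$ by Brady and McCammond \cite{BM}, for $m=6$ by Haettel, Kielak, and Schwer \cite{HKS}, and for $m=7$ by Jeong \cite{Jeong}; see Panov and Petrunin \cite{PP} for recent work on a related question.
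These models are not cubical, and they cannot be made so: Huang, Jankiewicz, and Przytycki \cite{HJP} and Haettel \cite{Haettel} proved that the four strand braid group is not virtually cocompactly cubulated.
In the negative direction, Gersten \cite{Gersten} found a free-by-cyclic group that is not CAT(0), Bregman, Libgober, and Zhu \cite{BLZ} found such examples among the fundamental groups of families of complex curves, and an Artin group that is not CAT(0) was constructed in \cite{OpenAI}.

The result closest to Theorem \ref{main} is that mapping class groups of high genus are not CAT(0), which is due to Mess and to Kapovich and Leeb \cite{KL}; see also Bridson \cite{BridsonMCG}.
The obstruction is a Dehn twist with finite order in the abelianization of its centralizer.
The same argument applies to the braid groups of a closed surface of negative Euler characteristic, because the unit tangent bundle of such a surface has non-zero Euler number.
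We claim no novelty for that case of Theorem \ref{main}.
The new cases are the torus and the surfaces with boundary, where this Euler number is of no help.

\subsection{Connections to two-dimensional groups and graph manifolds}

Our proof draws on the work of Brady and Crisp \cite{BC}, Bridson \cite{BridsonLength}, Crisp \cite{Crisp}, and Crisp and Paoluzzi \cite{CP} on actions on $2$-dimensional CAT(0) spaces.
In those papers, the flat planes preserved by $\Z^{2}$ subgroups force relations among angles and translation lengths, and in some cases these relations cannot be satisfied.
Such an argument excludes only $2$-dimensional spaces; indeed, most of the groups in \cite{BC} are CAT(0) groups in dimension $3$.
We work instead in the Tits boundary $\partial_{T}X$.
By a theorem of Kleiner \cite{Kleiner}, the dimension of this boundary is controlled by the group whenever the action is cocompact, however large the dimension of $X$ may be.
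The heart of the paper is the following statement about two points in a one-holed torus.

\begin{thm}\label{core}
\textcore
\end{thm}

To handle finite index subgroups, we average angles and translation lengths over the cosets.
A $1$-dimensional boundary forces a certain sum of three angles to be at least $\pi$ on every coset, while a symmetry of the torus forces its average to be exactly $\pi$.
Hence, the sum is $\pi$ on every coset.
This rigidity contradicts two linear relations among inner products of translation vectors.
Relations of this kind are familiar from the study of nonpositively curved graph manifolds \cite{Leeb, BS}.

Theorem \ref{core} also applies to actions that are not cocompact.
Set $d(\Sigma,m)=m$ if $\Sigma$ has boundary and $d(\Sigma,m)=m+1$ if $\Sigma$ is closed.
If $\Sigma$ has a handle, then the fibrations of Fadell and Neuwirth \cite{FN} show that $P_{m}(\Sigma)$ has a classifying space of dimension $d(\Sigma,m)$.

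\begin{thm}\label{gap}
\textgap
\end{thm}

\subsection{Outline}

In Section \ref{flats} we recall the facts about CAT(0) spaces that we need, derive an inequality for pentagons of commuting isometries, and set up our averages.
In Section \ref{torus} we find four such pentagons among the braids on the torus, along with three relations that they satisfy.
Section \ref{angles} combines these ingredients to prove Theorem \ref{core}, and Section \ref{surfaces} deduces Theorems \ref{gap} and \ref{main}.
We close in Section \ref{remarks} with some comments and questions.

\section{Periodic Flats}\label{flats}

This section contains all the metric geometry used in the paper.
Our general reference is Bridson and Haefliger \cite{BH}.

Let $X$ be a complete CAT(0) space.
An isometry $g$ of $X$ is \emph{semisimple} if its translation length $|g|:=\inf_{x}d(x,gx)$ is attained.
We call an isometric action of a group $N$ on $X$ \emph{proper} if the set $\{g\in N\mid d(x,gx)\le r\}$ is finite for all $x\in X$ and $r>0$.
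A proper cocompact action on a proper CAT(0) space is by semisimple isometries \cite[II.6.10]{BH}.

Suppose that $A\cong \Z^{k}$ acts properly by semisimple isometries on $X$.
The flat torus theorem \cite[II.7.1]{BH} states that the set $\Min(A)$ of points at which every element of $A$ attains its translation length is a nonempty closed convex subspace of the form $Y\times\R^{k}$.
The group $A$ acts trivially on $Y$ and as a lattice of translations on $\R^{k}$.
Any isometry that commutes with $A$ preserves $\Min(A)$ and its splitting, and acts on $\R^{k}$ by a translation.

Now let $N$ be a torsion-free group acting properly by semisimple isometries on $X$.
For commuting elements $g,h\in N$ we set
\[
\langle g,h\rangle:=\tfrac{1}{2}\big(|gh|^{2}-|g|^{2}-|h|^{2}\big).
\]
This quantity is invariant under conjugation in $N$.
On each finitely generated abelian subgroup it is the Euclidean inner product of translation vectors, so it is bilinear and positive definite there.
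If $g$ and $h$ are non-trivial, we write $\angle(g,h)\in[0,\pi]$ for the angle between their translation vectors.
It will be convenient to measure angles by their \emph{defect}
\[
\delta(g,h):=\frac{\pi}{2}-\angle(g,h),\qquad\text{so that}\qquad \langle g,h\rangle=|g|\,|h|\sin\delta(g,h).
\]
Note that $\delta(g^{-1},h)=-\delta(g,h)$.

\begin{prop}\label{character}
For each $g\in N$, the function $h\mapsto\langle g,h\rangle$ is a homomorphism from the centralizer of $g$ in $N$ to $\R$.
\end{prop}

\begin{proof}
We may assume that $g\neq 1$.
Write $\Min(\langle g\rangle)=Y\times\R$, with $g$ translating $\R$ by $|g|$.
An element $h$ of the centralizer acts on this product by an isometry $h'$ of $Y$ and a translation of $\R$ by some number $\tau(h)$, and $\tau$ is a homomorphism.
Translation lengths can be computed on any invariant closed convex subspace \cite[II.6.2]{BH}.
Therefore, $|h|^{2}=|h'|^{2}+\tau(h)^{2}$ and $|gh|^{2}=|h'|^{2}+(|g|+\tau(h))^{2}$, which gives $\langle g,h\rangle=|g|\tau(h)$.
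\end{proof}

Next, we turn to the boundary.
The \emph{Tits boundary} $\partial_{T}X$ is the set of asymptote classes of geodesic rays in $X$.
We give it the angular metric, with which it is a complete CAT(1) space \cite[II.9.13]{BH}.
The \emph{dimension} of a CAT(0) or CAT(1) space is the supremum of the topological dimensions of its compact subsets.
We use the following three results.

\begin{thm}\label{dimension facts}
\begin{enumerate}
\item (Kleiner \cite[Theorem A]{Kleiner}) If $Z$ is a complete CAT(1) space and the space of directions $S_{z}Z$ at a point $z$ is nonempty, then $\dim Z\ge 1+\dim S_{z}Z$.
\item (Kleiner \cite[Theorem C]{Kleiner}) If $X$ is a proper CAT(0) space with cocompact isometry group, then the largest $n$ for which $\R^{n}$ embeds isometrically in $X$ is $1+\dim\partial_{T}X$.
\item (Caprace--Lytchak \cite[Section 2.1]{CL}) If $X$ is a complete CAT(0) space with $\dim X\le n$, then $\dim\partial_{T}X\le n-1$.
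\end{enumerate}
\end{thm}

A cycle of commuting isometries gives a loop in the Tits boundary.
We will only need cycles of length five.

\begin{defn}
A \emph{pentagon} in a group is a sequence $(h_{1},\dots,h_{5})$ of elements, indexed modulo $5$, such that each subgroup $Z_{i}$ generated by $h_{i}$ and $h_{i+1}$ is isomorphic to $\Z^{2}$, and $Z_{i}\cap Z_{j}$ has rank at most $1$ for $i\neq j$.
\end{defn}

A pentagon remains a pentagon if we conjugate it, or if we replace its entries by non-zero powers.
The following lemma is the analogue at infinity of the link condition for $2$-complexes.

\begin{lem}\label{no short loops}
Let $N$ be a torsion-free group acting properly by semisimple isometries on a complete CAT(0) space $X$ with $\dim\partial_{T}X\le 1$.
Every pentagon $(h_{1},\dots,h_{5})$ in $N$ satisfies
\[
\sum_{i=1}^{5}\angle(h_{i},h_{i+1})\ge 2\pi.
\]
\end{lem}

\begin{proof}
For each $i$, choose a flat plane $\Pi_{i}\subset X$ on which $Z_{i}$ acts as a lattice of translations.
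Its boundary $\partial\Pi_{i}$ is a circle of length $2\pi$ in $\partial_{T}X$.
The axes of $h_{i}$ are parallel to one another, so they have a common forward endpoint $h_{i}^{+}$.
The circle $\partial\Pi_{i}$ contains an arc $\alpha_{i}$ from $h_{i}^{+}$ to $h_{i+1}^{+}$ of length $\angle(h_{i},h_{i+1})\in(0,\pi)$.
Concatenating these five arcs gives a loop $\alpha$.

We first check that $\partial\Pi_{i}\cap\partial\Pi_{j}$ has at most two points if $i\neq j$.
Let $\xi$ be a point of the intersection, represented by rays $r\subset\Pi_{i}$ and $r'\subset\Pi_{j}$.
For each positive integer $t$, choose $u_{t}\in Z_{i}$ and $v_{t}\in Z_{j}$ so that $d(u_{t}r(0),r(t))$ and $d(v_{t}r'(0),r'(t))$ are bounded independently of $t$.
Since the rays are asymptotic, the elements $v_{t}^{-1}u_{t}$ move $r(0)$ a bounded distance.
By properness, there is an $s$ such that $v_{t}^{-1}u_{t}=v_{s}^{-1}u_{s}$ for infinitely many $t$.
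For these $t$ we have
\[
u_{t}u_{s}^{-1}=v_{t}v_{s}^{-1}\in Z_{i}\cap Z_{j}.
\]
The translation vectors of these elements on $\Pi_{i}$ are unbounded, and their directions converge to $\xi$.
Thus, $Z_{i}\cap Z_{j}$ is infinite cyclic, and $\xi$ is one of its two directions of translation.

It follows that the interior of $\alpha_{1}$ contains a non-degenerate closed arc $J$ that misses $\alpha_{2},\dots,\alpha_{5}$.
Let $L$ be the image of $\alpha$.
Collapsing the complement of the interior of $J$ to a point gives a continuous map $f:L\to S^{1}$ such that $f\circ\alpha$ has degree $\pm1$.

Suppose that $\alpha$ has length less than $2\pi$.
Then $L$ lies in a ball of radius less than $\pi$ about $h_{1}^{+}$.
In a CAT(1) space, geodesics of length less than $\pi$ are unique and vary continuously with their endpoints \cite[II.1.4]{BH}, so we can cone off $\alpha$ to get a continuous map of a disk into $\partial_{T}X$.
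The image $K$ of this map is a compact metric space of dimension at most $1$, so every map from a closed subset of $K$ to $S^{1}$ extends over $K$ \cite[Theorem VI 4]{HW}.
Extending $f$ shows that $f\circ\alpha$ is null-homotopic, a contradiction.
\end{proof}

Since we are free to invert the entries of a pentagon, this single inequality yields many others.
The following consequence lets us ignore any two of the five angles.

\begin{cor}\label{three defects}
In the situation of Lemma \ref{no short loops}, set $\delta_{i}=\delta(h_{i},h_{i+1})$.
For any three distinct indices $i,j,k$,
\[
|\delta_{i}|+|\delta_{j}|+|\delta_{k}|\le\frac{\pi}{2}.
\]
\end{cor}

\begin{proof}
Lemma \ref{no short loops} says that $\sum_{l}\delta_{l}\le\frac{\pi}{2}$.
Inverting $h_{l}$ changes the signs of $\delta_{l-1}$ and $\delta_{l}$ and fixes the other defects.
Hence, $\sum_{l}\epsilon_{l}\delta_{l}\le\frac{\pi}{2}$ for all signs $\epsilon_{l}=\pm1$ with $\prod_{l}\epsilon_{l}=1$.
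Choose $\epsilon_{i}$, $\epsilon_{j}$, and $\epsilon_{k}$ so that the corresponding three terms are nonnegative.
There are two admissible ways to choose the remaining pair of signs, and they are negatives of each other.
The average of the two resulting inequalities is the desired one.
\end{proof}

Finally, we introduce our averages.
Let $G$ be a group, and let $N$ be a torsion-free normal subgroup of finite index $n$ that acts properly by semisimple isometries on $X$.
We do not assume that $G$ acts on $X$.
For commuting elements $g,h\in G$ and any $\gamma\in G$, set
\[
\langle g,h\rangle_{\gamma}:=\frac{1}{n^{2}}\big\langle\gamma g^{n}\gamma^{-1},\gamma h^{n}\gamma^{-1}\big\rangle.
\]
This depends only on the image of $\gamma$ in $G/N$.
For each $\gamma$ it is bilinear on abelian subgroups of $G$, and positive definite on those that are finitely generated and torsion-free.
We write $|g|_{\gamma}$, $\angle_{\gamma}$, and $\delta_{\gamma}$ for the associated lengths, angles, and defects, and we write $\E$ for the average of a function of $\gamma$ over $G/N$.
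If $\dim\partial_{T}X\le 1$, then Corollary \ref{three defects} holds for the defects $\delta_{\gamma}$ of every pentagon in $G$ and for every $\gamma$.

The second part of the next lemma is a form of the standard device of inducing an action up from a finite index subgroup; compare \cite{BridsonMCG}.

\begin{lem}\label{averages}
\begin{enumerate}
\item If $g,h\in G$ commute, then $\E\langle g,h\rangle_{\gamma}$ is unchanged when $g$ and $h$ are simultaneously conjugated by an element of $G$.
If they have infinite order, the same is true of $\E\angle_{\gamma}(g,h)$.
\item For each $g\in G$, the function $h\mapsto\E\langle g,h\rangle_{\gamma}$ is a homomorphism from the centralizer of $g$ in $G$ to $\R$.
\end{enumerate}
\end{lem}

\begin{proof}
For $w\in G$ we have $\langle wgw^{-1},whw^{-1}\rangle_{\gamma}=\langle g,h\rangle_{\gamma w}$, and likewise for angles.
Since $\gamma\mapsto\gamma w$ permutes $G/N$, the first statement follows.

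For the second, let $Z$ be the centralizer of $g$ in $G$, let $Z_{0}=Z\cap N$, and set $\phi(h)=\E\langle g,h\rangle_{\gamma}$.
If $h\in Z_{0}$, then
\[
\langle g,h\rangle_{\gamma}=\frac{1}{n}\big\langle\gamma g^{n}\gamma^{-1},\gamma h\gamma^{-1}\big\rangle,
\]
so $\phi$ restricts to a homomorphism on $Z_{0}$ by Proposition \ref{character}.
By the first statement, this homomorphism is invariant under conjugation by $Z$.
As $Z_{0}$ is normal of finite index in $Z$, restriction is an isomorphism from $H^{1}(Z;\R)$ to the $Z$-invariants of $H^{1}(Z_{0};\R)$.
Thus, there is a homomorphism $\psi:Z\to\R$ that agrees with $\phi$ on $Z_{0}$.
For every $h\in Z$ we have $h^{n}\in Z_{0}$, and so $n\phi(h)=\phi(h^{n})=\psi(h^{n})=n\psi(h)$.
\end{proof}

\section{Braids on the Torus}\label{torus}

In this section we find the pentagons to which we will apply Corollary \ref{three defects}.
It is useful to regard two points in a one-holed torus as three points in a closed torus, since this reveals an extra symmetry of order $3$.
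Our reference for mapping class groups is Farb and Margalit \cite{FM}.

Let $T^{2}=\R^{2}/\Z^{2}$, and let $Q=\{p_{0},p_{1},p_{2}\}$ be a set of three points in it.
We write $\Mod(T^{2},Q)$ for the group of isotopy classes of orientation preserving homeomorphisms of $T^{2}$ that preserve the set $Q$, and we define
\[
\Gamma:=\ker\big(\Mod(T^{2},Q)\to SL_{2}(\Z)\big),
\]
where the map is the action on $H_{1}(T^{2})$.
The mapping class group of the once-punctured torus is $SL_{2}(\Z)$.
Therefore, the Birman exact sequence \cite[Theorem 9.1]{FM} identifies the subgroup of $\Gamma$ that fixes $Q$ pointwise with $P_{2}(\Sigma_{1,1})$.
This subgroup has finite index in $\Gamma$.

We now describe nine simple closed curves in $T^{2}\setminus Q$.
We use coordinates $(x,y)$ in the fundamental domain $[-\frac12,\frac12]^{2}$.

\begin{defn}\label{curves}
Set $r=\frac18$, and place $p_{0}$, $p_{1}$, and $p_{2}$ on the circle of radius $r$ about the origin, at the angles $\frac{4\pi}{3}$, $\frac{2\pi}{3}$, and $0$, respectively.
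Let $D$ be the disk of radius $\frac14$ about the origin, and let $C=\partial D$.
For $j=0,1,2$, let $A_{j}$ be the boundary of a thin neighborhood of the straight segment in $D$ that joins the two points of $Q$ other than $p_{j}$.
We set $p_{3}=p_{0}$ and $A_{3}=A_{0}$.

Choose a continuous function $\eta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac14]$ and $0$ on $[\frac13,\infty)$.
Let $\rho_{\theta}$ be the homeomorphism of $T^{2}$ that rotates the circle of radius $t\le\frac13$ about the origin through the angle $\theta\eta(t)$ and is the identity elsewhere.
Consider the horizontal circles $c=\{y=\frac12\}$ and $\ell^{\pm}=\{y=\pm\frac r2\}$, and set
\[
x_{0}:=\ell^{-},\qquad x_{1}:=\ell^{+},\qquad x_{2}:=\rho_{\pi/3}(\ell^{-}),\qquad x_{3}:=\rho_{2\pi/3}(\ell^{+}).
\]
\end{defn}

Informally, the curves $x_{j}$ record the ways in which a horizontal line can cut one vertex off a triangle as the triangle turns.

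\begin{lem}\label{disjointness}
Up to isotopy in $T^{2}\setminus Q$, the curves of Definition \ref{curves} have the following properties.
\begin{enumerate}
\item The curve $c$ is disjoint from all the others, $C$ is disjoint from each $A_{j}$, and $x_{j}$ is disjoint from $A_{j}$ for $0\le j\le 3$.
\item For $0\le j\le 2$, the curves $c$, $x_{j}$, and $x_{j+1}$ are disjoint, and they cut $T^{2}$ into three annuli that each contain one point of $Q$.
\item The nine curves $c,x_{0},x_{1},x_{2},x_{3},A_{0},A_{1},A_{2},C$ are essential and pairwise non-isotopic.
\end{enumerate}
\end{lem}

\begin{proof}
The $y$-coordinates of $\rho_{-\theta}(p_{0})$, $\rho_{-\theta}(p_{1})$, and $\rho_{-\theta}(p_{2})$ are
\[
r\sin\big(\theta-\tfrac{\pi}{3}\big),\qquad r\sin\big(\tfrac{2\pi}{3}-\theta\big),\qquad\text{and}\qquad -r\sin\theta.
\]
At $\theta=0$, $\frac{\pi}{3}$, and $\frac{2\pi}{3}$, this triple is $\frac{\sqrt3}{2}r$ times $(-1,1,0)$, $(0,1,-1)$, and $(1,0,-1)$, respectively.
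It follows that $x_{j}\cap D$ is a straight chord that separates $p_{j}$ from the other two points of $Q$, so $x_{j}$ misses $A_{j}$.
The rest of the first statement is clear.

At each of these three values of $\theta$, the curves $c$, $\rho_{\theta}(\ell^{+})$, and $\rho_{\theta}(\ell^{-})$ cut $T^{2}$ into three annuli that each contain one point of $Q$.
For $\theta\in[0,\frac{\pi}{3}]$, the second coordinate above is at least $\frac{\sqrt3}{2}r$ and the other two are at most $0$.
Hence, $\rho_{\theta}(\ell^{+})$ avoids $Q$ for these $\theta$, and $x_{1}$ is isotopic to $\rho_{\pi/3}(\ell^{+})$.
For $\theta\in[\frac{\pi}{3},\frac{2\pi}{3}]$, the third coordinate is at most $-\frac{\sqrt3}{2}r$ and the other two are at least $0$.
Hence, $x_{2}$ is isotopic to $\rho_{2\pi/3}(\ell^{-})$.
We conclude that the pair $\{x_{j},x_{j+1}\}$ is represented by $\rho_{j\pi/3}(\ell^{\pm})$, which proves the second statement.

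The curves $A_{0}$, $A_{1}$, $A_{2}$, and $C$ bound disks in $T^{2}$ that contain different subsets of $Q$, each with at least two points.
The other five curves, when oriented from left to right, all represent the same non-zero class in $H_{1}(T^{2})$.
If $e_{j}$ is the class of a small counterclockwise loop about $p_{j}$, then
\[
[x_{j}]=[c]-(-1)^{j}e_{j}\quad\text{in }H_{1}(T^{2}\setminus Q).
\]
Any two of $e_{0}$, $e_{1}$, and $e_{2}$ are linearly independent, so the classes $[c],[x_{0}],\dots,[x_{3}]$ are distinct, even up to sign.
\end{proof}

Write $T_{\alpha}$ for the Dehn twist about a curve $\alpha$, and define
\[
z:=T_{C},\qquad a_{j}:=T_{A_{j}},\qquad g_{j}:=T_{x_{j}}T_{c}^{-1}\qquad(0\le j\le 3).
\]
Note that $a_{3}=a_{0}$, whereas $g_{3}\neq g_{0}$.
All of these mapping classes act trivially on $H_{1}(T^{2})$, so they lie in $\Gamma$.

\begin{prop}\label{pentagons}
The sequence $(a_{0},g_{0},g_{1},g_{2},g_{3})$ and the three sequences
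\[
(z,a_{j},g_{j},g_{j+1},a_{j+1}),\qquad j=0,1,2,
\]
are pentagons in $\Gamma$.
\end{prop}

\begin{proof}
A product of non-zero powers of Dehn twists about disjoint, essential, pairwise non-isotopic curves determines both the curves and the exponents \cite[Chapter 3]{FM}.
By Lemma \ref{disjointness}, any two cyclically consecutive entries of one of our sequences therefore generate a copy of $\Z^{2}$ consisting of such products.
The set of curves that occur in the elements of this subgroup is one of
\[
\{C,A_{i}\},\qquad\{A_{i},x_{i},c\},\qquad\{x_{i},x_{i+1},c\},
\]
and it does not change if we pass to a finite index subgroup.
In each sequence, the five consecutive pairs give five different sets.
Thus, no two of the five subgroups intersect in a subgroup of rank $2$.
\end{proof}

So far everything has taken place in the annulus $T^{2}\setminus c$.
The handle enters through the last two parts of the next proposition.

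\begin{prop}\label{relations}
\begin{enumerate}
\item The element $z$ is the product of $a_{0}$, $a_{1}$, and $a_{2}$ in some order.
\item For each $j$, the element $za_{j}^{-1}$ lies in the commutator subgroup of the centralizer of $a_{j}$ in $\Gamma$.
\item For $0\le j\le 2$, some element of $\Gamma$ cyclically permutes the isotopy classes of $c$, $x_{j}$, and $x_{j+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
The first statement is the lantern relation \cite[Proposition 5.1]{FM} in $D\setminus Q$.

For the second, let $S_{j}$ be the one-holed torus bounded by $A_{j}$.
It contains $p_{j}$ and no other point of $Q$.
Pushing $p_{j}$ along loops in $S_{j}$ gives a homomorphism from $\pi_{1}(S_{j},p_{j})$ to $\Gamma$, whose image commutes with $a_{j}$.
The curves $A_{j}$ and $C$ bound an annulus that contains $p_{j}$, and pushing $p_{j}$ once around this annulus gives $(za_{j}^{-1})^{\pm1}$ \cite[Fact 4.7]{FM}.
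This loop is parallel to $\partial S_{j}$, so it is a commutator in $\pi_{1}(S_{j},p_{j})$.

For the third, Lemma \ref{disjointness} provides a homeomorphism $f$ of $T^{2}$ that takes representatives of $c$, $x_{j}$, and $x_{j+1}$ to the three circles $\{y=\frac k3\}$, and takes $Q$ to the three points $(0,\frac16+\frac k3)$.
Let $\tau$ be translation by $(0,\frac13)$.
Then $f^{-1}\tau f$ preserves the orientation and the set $Q$, acts trivially on $H_{1}(T^{2})$, and cyclically permutes the three curves.
\end{proof}

\section{Angles and Lengths}\label{angles}

We now prove Theorem \ref{core}.
The main case is $k=0$, which we treat by contradiction.
Until the end of the proof of Proposition \ref{core zero}, we assume that a finite index subgroup of $P_{2}(\Sigma_{1,1})$ acts properly by semisimple isometries on a complete CAT(0) space $X$ with $\dim\partial_{T}X\le 1$.

After shrinking this subgroup, we may assume that it is a normal subgroup $N$ of $\Gamma$.
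It is torsion-free, since $P_{2}(\Sigma_{1,1})$ is an extension of one free group by another \cite{FN}.
We can therefore use the averages of Section \ref{flats} with $G=\Gamma$.
For $\gamma\in\Gamma/N$ and $j=0,1,2$, set
\[
d_{j}(\gamma):=\delta_{\gamma}(g_{j},g_{j+1})\qquad\text{and}\qquad s_{j}(\gamma):=\delta_{\gamma}(z,a_{j}),
\]
and let $s_{3}=s_{0}$.
A priori, these six functions may vary from coset to coset.
We begin by computing the averages of the first three.

\begin{lem}\label{average defect}
For $j=0,1,2$, we have $\E d_{j}=\frac{\pi}{6}$.
\end{lem}

\begin{proof}
Let $t_{0}=T_{c}$, $t_{1}=T_{x_{j}}$, and $t_{2}=T_{x_{j+1}}$, with indices taken modulo $3$.
These twists commute.
The elements $t_{1}t_{0}^{-1}$, $t_{2}t_{1}^{-1}$, and $t_{0}t_{2}^{-1}$ of $\Gamma$ have trivial product and generate a copy of $\Z^{2}$.
Hence, for each $\gamma$, they are the sides of a non-degenerate Euclidean triangle with respect to $\langle\cdot,\cdot\rangle_{\gamma}$.
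Adding the interior angles of this triangle gives
\[
\sum_{k=0}^{2}\angle_{\gamma}\big(t_{k+1}t_{k}^{-1},\,t_{k+2}t_{k}^{-1}\big)=\pi.
\]
By the third part of Proposition \ref{relations}, the three pairs in this sum are conjugate to one another in $\Gamma$.
By Lemma \ref{averages}, the three terms have the same average, which must be $\frac{\pi}{3}$.
The term with $k=0$ is $\angle_{\gamma}(g_{j},g_{j+1})=\frac{\pi}{2}-d_{j}(\gamma)$.
\end{proof}

These averages are as large as the first pentagon of Proposition \ref{pentagons} allows.
This is what lets us pass from statements about averages to statements about each coset.

\begin{lem}\label{rigidity}
For every $\gamma\in\Gamma/N$,
\[
|s_{0}(\gamma)|+|s_{1}(\gamma)|+|s_{2}(\gamma)|\le\frac{\pi}{2}.
\]
\end{lem}

\begin{proof}
Corollary \ref{three defects}, applied to the pentagon $(a_{0},g_{0},g_{1},g_{2},g_{3})$, shows that the function $d_{0}+d_{1}+d_{2}$ is at most $\frac{\pi}{2}$ at every point of the finite set $\Gamma/N$.
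By Lemma \ref{average defect}, its average is $\frac{\pi}{2}$.
Therefore,
\[
d_{0}(\gamma)+d_{1}(\gamma)+d_{2}(\gamma)=\frac{\pi}{2}\qquad\text{for every }\gamma.
\]
Applying Corollary \ref{three defects} to the pentagon $(z,a_{j},g_{j},g_{j+1},a_{j+1})$ gives
\[
|s_{j}(\gamma)|+|s_{j+1}(\gamma)|+d_{j}(\gamma)\le\frac{\pi}{2}.
\]
Summing over $j=0,1,2$, we find that $2\sum_{j}|s_{j}(\gamma)|+\frac{\pi}{2}\le\frac{3\pi}{2}$.
\end{proof}

Lemma \ref{rigidity} says that the twists $a_{j}$ are not far from being orthogonal to $z$.
The first two relations of Proposition \ref{relations} push in the opposite direction.

\begin{lem}\label{lengths}
We have
\[
\E\Bigg[\sum_{j=0}^{2}\big(|z|_{\gamma}\sin s_{j}(\gamma)-|a_{j}|_{\gamma}\big)^{2}\Bigg]=\E\Bigg[|z|_{\gamma}^{2}\Bigg(\sum_{j=0}^{2}\sin^{2}s_{j}(\gamma)-1\Bigg)\Bigg].
\]
\end{lem}

\begin{proof}
By Lemma \ref{averages}, the function $h\mapsto\E\langle z,h\rangle_{\gamma}$ is a homomorphism on the centralizer of $z$, which contains each $a_{j}$.
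The first part of Proposition \ref{relations} then gives
\[
\E|z|_{\gamma}^{2}=\sum_{j=0}^{2}\E\langle z,a_{j}\rangle_{\gamma}.
\]
Similarly, the homomorphism $h\mapsto\E\langle a_{j},h\rangle_{\gamma}$ vanishes on $za_{j}^{-1}$ by the second part of Proposition \ref{relations}, so
\[
\E\langle z,a_{j}\rangle_{\gamma}=\E|a_{j}|_{\gamma}^{2}.
\]
Since $\langle z,a_{j}\rangle_{\gamma}=|z|_{\gamma}|a_{j}|_{\gamma}\sin s_{j}(\gamma)$, the left side of the lemma expands to
\[
\E\Bigg[|z|_{\gamma}^{2}\sum_{j=0}^{2}\sin^{2}s_{j}(\gamma)\Bigg]-2\sum_{j=0}^{2}\E\langle z,a_{j}\rangle_{\gamma}+\sum_{j=0}^{2}\E|a_{j}|_{\gamma}^{2}.
\]
By the two relations above, the last two terms add up to $-\E|z|_{\gamma}^{2}$.
\end{proof}

These two lemmas are incompatible.

\begin{prop}\label{core zero}
No finite index subgroup of $P_{2}(\Sigma_{1,1})$ acts properly by semisimple isometries on a complete CAT(0) space $X$ with $\dim\partial_{T}X\le 1$.
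\end{prop}

\begin{proof}
Suppose that one does, and keep the notation above.
If $\sigma_{0}+\sigma_{1}+\sigma_{2}=\frac{\pi}{2}$, then
\[
\sin^{2}\sigma_{0}+\sin^{2}\sigma_{1}+\sin^{2}\sigma_{2}+2\sin\sigma_{0}\sin\sigma_{1}\sin\sigma_{2}=1.
\]
Indeed, this follows by squaring the equation $\sin\sigma_{2}+\sin\sigma_{0}\sin\sigma_{1}=\cos\sigma_{0}\cos\sigma_{1}$.
The left side is non-decreasing in each variable on $[0,\frac{\pi}{2}]^{3}$, so it is at most $1$ whenever the $\sigma_{j}$ are nonnegative with sum at most $\frac{\pi}{2}$.
By Lemma \ref{rigidity}, we may take $\sigma_{j}=|s_{j}(\gamma)|$.
Substituting into Lemma \ref{lengths} gives
\[
\E\Bigg[\sum_{j=0}^{2}\big(|z|_{\gamma}\sin s_{j}(\gamma)-|a_{j}|_{\gamma}\big)^{2}+2|z|_{\gamma}^{2}\prod_{j=0}^{2}|\sin s_{j}(\gamma)|\Bigg]\le 0.
\]
Every term inside the brackets is nonnegative, so every term vanishes for every $\gamma$.
The lengths $|z|_{\gamma}$ and $|a_{j}|_{\gamma}$ are positive, because Dehn twists have infinite order.
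The vanishing of the squares therefore gives $\sin s_{j}(\gamma)=|a_{j}|_{\gamma}/|z|_{\gamma}>0$ for each $j$.
But then the last term is positive, a contradiction.
\end{proof}

The general case follows by splitting off a Euclidean factor.

\begin{TB}
\textcore
\end{TB}

\begin{proof}
The subgroup contains a product $N\times A$, where $N$ has finite index in $P_{2}(\Sigma_{1,1})$ and $A\cong\Z^{k}$.
Write $\Min(A)=Y\times\R^{k}$, where $Y$ is a complete CAT(0) space.
The group $N$ preserves this product, and it acts on $\R^{k}$ by translations.
Its action on $Y$ is by semisimple isometries \cite[II.6.2 and II.6.9]{BH}.

This action is also proper.
To see this, suppose that infinitely many $h\in N$ move a point $y\in Y$ a distance at most $R$.
Since $A$ acts cocompactly on $\R^{k}$, for each such $h$ we can choose $a_{h}\in A$ so that $ha_{h}$ translates $\R^{k}$ by a bounded amount.
The elements $ha_{h}$ are distinct and move $(y,0)$ a bounded distance, contradicting the properness of the action on $X$.

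By Proposition \ref{core zero}, we have $\dim\partial_{T}Y\ge 2$.
The space $\partial_{T}X$ contains $\partial_{T}(Y\times\R^{k})$, which is the $k$-fold spherical suspension of $\partial_{T}Y$ \cite[II.9.11]{BH}.
The space of directions at a pole of the spherical suspension of a complete CAT(1) space $Z$ of diameter at most $\pi$ is $Z$ itself.
By the first part of Theorem \ref{dimension facts}, each suspension raises the dimension by at least $1$, so $\dim\partial_{T}X\ge k+2$.
\end{proof}

\section{Surface Configuration Spaces}\label{surfaces}

In this section we pass from two points in a one-holed torus to arbitrary configurations.
Throughout, $\Sigma$ is a compact connected surface with a handle.
Such a surface is aspherical, so the Fadell--Neuwirth fibrations \cite{FN} give short exact sequences
\begin{equation}\label{FN sequence}
1\to\pi_{1}\big(\Sigma\setminus\{m-1\text{ points}\}\big)\to P_{m}(\Sigma)\to P_{m-1}(\Sigma)\to 1.
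\end{equation}
In particular, $P_{m}(\Sigma)$ is torsion-free.

To bound the dimension of flats we use asymptotic dimension, denoted $\asdim$; see \cite{BD}.
It is a quasi-isometry invariant that does not increase on passing to subspaces, and $\asdim\R^{n}=n$.
A finitely generated free group has asymptotic dimension at most $1$, and $\asdim G\le\asdim K+\asdim G/K$ whenever $K$ is a finitely generated normal subgroup of a finitely generated group $G$.

\begin{prop}\label{subgroups}
Suppose that either $\Sigma$ has boundary and $m\ge 2$, or $\Sigma=T^{2}$ and $m\ge 3$.
Set $d=d(\Sigma,m)$.
Then $\asdim P_{m}(\Sigma)\le d$, and $P_{m}(\Sigma)$ contains a subgroup isomorphic to $P_{2}(\Sigma_{1,1})\times\Z^{d-2}$.
\end{prop}

\begin{proof}
First, suppose that $\Sigma$ has boundary, so that $d=m$.
By \eqref{FN sequence}, the group $P_{m}(\Sigma)$ is an iterated extension of $m$ finitely generated free groups, so $\asdim P_{m}(\Sigma)\le m$.

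Choose a one-holed torus $S$ in the interior of $\Sigma$.
The complement of $S$ is not a disk, so by van Kampen's theorem the maps
\[
\pi_{1}(S)\to\pi_{1}(\Sigma)\qquad\text{and}\qquad\pi_{1}(S\setminus\{p\})\to\pi_{1}(\Sigma\setminus\{p\})
\]
are injective, where $p$ is an interior point of $S$.
Comparing the sequences \eqref{FN sequence} for $S$ and $\Sigma$, we see that $P_{2}(S)\to P_{2}(\Sigma)$ is injective.
Now choose $m-2$ disjoint circles in $\Sigma\setminus S$ parallel to $\partial S$.
Placing the first two points in $S$ and one further point on each circle gives a map
\[
F_{2}(S)\times(S^{1})^{m-2}\to F_{m}(\Sigma).
\]
Its composition with the inclusion $F_{m}(\Sigma)\subset F_{2}(\Sigma)\times\Sigma^{m-2}$ is a product of maps that are injective on fundamental groups.
Thus, $P_{2}(S)\times\Z^{m-2}$ embeds in $P_{m}(\Sigma)$.

If $\Sigma=T^{2}$, then $d=m+1$.
Translating the first point to the origin gives a homeomorphism $F_{m}(T^{2})\cong T^{2}\times F_{m-1}(T^{2}\setminus\{0\})$, so $P_{m}(T^{2})\cong\Z^{2}\times P_{m-1}(\Sigma_{1,1})$.
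Both claims follow from the first case.
\end{proof}

For the remaining closed surfaces we use the classical obstruction \cite{KL, BridsonMCG}, which we include for completeness.

\begin{prop}\label{closed}
If $\Sigma$ is closed with $\chi(\Sigma)<0$ and $m\ge 2$, then no finite index subgroup of $P_{m}(\Sigma)$ acts properly by semisimple isometries on a complete CAT(0) space.
\end{prop}

\begin{proof}
Give $\Sigma$ a Riemannian metric.
Let $\Sigma'$ be $\Sigma$ if $\Sigma$ is orientable and its orientation double cover otherwise, and let $M$ be the unit tangent bundle of $\Sigma'$.
The class of the fiber is central in $\pi_{1}(M)$, and it has finite order in $H_{1}(M)$ because $\chi(\Sigma')\neq 0$.
A point of $M$ determines a unit tangent vector $v$ at a point $x\in\Sigma$.
For small $\epsilon>0$, sending this point to
\[
\big(x,\exp_{x}(\epsilon v),\dots,\exp_{x}((m-1)\epsilon v)\big)
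\]
defines a map $M\to F_{m}(\Sigma)$.
Let $g\in P_{m}(\Sigma)$ be the image of the fiber.
Its image in $P_{2}(\Sigma)$ is a loop around the puncture in the kernel of \eqref{FN sequence}, so $g$ has infinite order.
On the other hand, $g$ has finite order in the abelianization of its centralizer.

Suppose that a finite index subgroup $N$ acts as in the statement.
We may assume that $N$ is normal.
The homomorphism $h\mapsto\E\langle g,h\rangle_{\gamma}$ of Lemma \ref{averages} must vanish on $g$, but its value there is $\E|g|_{\gamma}^{2}>0$.
\end{proof}

We can now prove the two remaining theorems.
In both, intersecting with $P_{m}(\Sigma)$ allows us to assume that the given finite index subgroup consists of pure braids.

\begin{TC}
\textgap
\end{TC}

\begin{proof}
If $\Sigma$ is closed and is not the torus, then $\chi(\Sigma)<0$, and Proposition \ref{closed} shows that there is no such action.
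Otherwise, Proposition \ref{subgroups} applies.
Setting $d=d(\Sigma,m)$, we see that a finite index subgroup of $P_{2}(\Sigma_{1,1})\times\Z^{d-2}$ acts properly by semisimple isometries on $X$.
Theorem \ref{core} gives
\begin{equation}\label{boundary bound}
\dim\partial_{T}X\ge d,
\end{equation}
and the third part of Theorem \ref{dimension facts} gives $\dim X\ge d+1$.
\end{proof}

\begin{TA}
\textmain
\end{TA}

\begin{proof}
The surface $\Sigma$ is homotopy equivalent to a finite graph if it has boundary, and it carries a flat or hyperbolic metric if it is closed.
The space $F_{2}(T^{2})$ is homotopy equivalent to the product of a flat torus and a finite graph.
Thus, 3 implies 1.

By the Cartan--Hadamard theorem \cite[II.4.1]{BH}, the fundamental group of a compact connected nonpositively curved space is a CAT(0) group.
Thus, 1 implies 2.

Finally, suppose that 3 fails and that a finite index subgroup $N$ of $P_{m}(\Sigma)$ acts properly and cocompactly on a proper CAT(0) space $X$.
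This action is by semisimple isometries.
By Proposition \ref{closed}, the surface $\Sigma$ has boundary or is the torus, so \eqref{boundary bound} holds with $d=d(\Sigma,m)$.
By the second part of Theorem \ref{dimension facts}, the space $X$ contains an isometric copy of $\R^{d+1}$.
Since $X$ is quasi-isometric to $P_{m}(\Sigma)$, it follows that $\asdim P_{m}(\Sigma)\ge d+1$, which contradicts Proposition \ref{subgroups}.
Thus, 2 implies 3.
\end{proof}

\section{Remarks and Future Directions}\label{remarks}

We end by discussing what Theorem \ref{main} means for discrete models, how little room there is in its proof, and which cases it leaves open.

\subsection{Discrete Configuration Spaces}

Wawrykow's complexes $DF_{m}(K_{g,0}(n))$ and $DF_{m}(K^{*}_{g,1}(n))$, for $m\le n$, are compact and homotopy equivalent to $F_{m}(\Sigma_{g,0})$ and $F_{m}(\Sigma_{g,1})$ \cite{Wawrykow}.
Outside the cases listed in Theorem \ref{main}, no finite cover of these complexes carries a nonpositively curved metric.
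Subdividing, thickening, or collapsing them does not help, since these operations preserve the homotopy type.
Our results say nothing about the Betti numbers of these spaces, and they place no limit on the use of discrete Morse theory proposed in \cite{Wawrykow}.

\subsection{Optimality}

The argument of Proposition \ref{closed} cannot be applied to the twist of two points in the torus.
To see this, write $T^{2}=\C/\Lambda$, and consider the finite cover of $F_{m}(T^{2})$ that consists of the points $(w_{1},\dots,w_{m})$ of $(\C/2\Lambda)^{m}$ with $w_{i}-w_{j}\notin\Lambda$ for $i\neq j$.
If $\wp$ is the Weierstrass function of $2\Lambda$ and $\omega\in\Lambda\setminus2\Lambda$, then $\wp(w_{1}-w_{2})-\wp(\omega)$ has no zeros or poles on this cover.
It has winding number $-2$ along a small loop around $\{w_{1}=w_{2}\}$.
Thus, the twist has infinite order in the abelianization of a finite index subgroup.

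The obstruction that we use instead holds with no margin to spare.
The constant values $(s_{0},s_{1},s_{2})=(\frac{\pi}{4},\frac{\pi}{4},0)$, together with $|a_{j}|=|z|\sin s_{j}$, satisfy the conclusions of both Lemma \ref{rigidity} and Lemma \ref{lengths}.
They are ruled out only because $a_{2}$ would have translation length $0$.

The hypothesis that $\Sigma$ has a handle cannot simply be dropped, since the braid groups of the disk on at most seven strands are CAT(0) groups \cite{BM, HKS, Jeong}.
Our proof does not decide the non-orientable surfaces without a handle.

\begin{question}
For which $m$ are the braid groups of the Klein bottle, the M\"obius band, and the projective plane virtually CAT(0)?
\end{question}

\subsection{Other Notions of Curvature}

The proof of Lemma \ref{lengths} depends on the exact additivity in Proposition \ref{character}.
Coarse notions of nonpositive curvature do not impose such additivity, so our argument gives no evidence against them.

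\begin{question}
Are the braid groups of surfaces with a handle biautomatic?
\end{question}

Finally, the group $\Gamma$ of Section \ref{torus} is a normal subgroup of the mapping class group of the thrice-punctured torus.
The latter group contains $\Z^{3}$, so the conclusion of Theorem \ref{core} is no obstacle for it.

\begin{question}
For $m\ge 3$, is some finite index subgroup of the mapping class group of the torus with $m$ punctures a CAT(0) group?
\end{question}

\end{document}
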